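\documentclass[10pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.4cm,bottom=3.4cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
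\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Counterexamples to the Bott residue formula for almost complex manifolds via shear endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of R.~Bott from 1967 computes the Chern numbers of a compact complex manifold from the nondegenerate zeros of a holomorphic vector field. The same formula holds on an almost complex manifold $(M,J)$ if the vector field preserves both $J$ and a Riemannian metric. H.~Chen and X.~Nie recently asked whether it is enough to preserve $J$.

We show that it is not. In every complex dimension $m\ge5$ we construct a closed almost complex manifold with nonzero Chern numbers and a nowhere vanishing vector field preserving $J$. We also construct connected examples with a nonempty set of nondegenerate zeros, in which the error in the formula is arbitrarily large. Finally, we prove that the Chern numbers for which the formula always holds form a space of dimension at most $\lfloor m/2\rfloor+3$, and that the only Pontryagin numbers which can belong to it are the multiples of the signature.
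\end{abstract}

\tableofcontents

%------------------------------------
\section{Introduction}

An \emph{infinitesimal automorphism} of an almost complex manifold $(M^{2m},J)$ is a vector field $X$ with $\Lie_XJ=0$. On a closed manifold these vector fields form the Lie algebra of a finite dimensional Lie group \cite{BKW63}, and for integrable $J$ they are the real parts of the holomorphic vector fields. In the integrable case their zeros carry a great deal of topological information. If all zeros are nondegenerate, then by a theorem of R.~Bott \cite{Bo67} the Chern number defined by a homogeneous symmetric polynomial $P$ of degree $m$ is
\begin{equation}\label{eq:bott}
P(M)=\sum_{X(p)=0}\frac{P(\lambda_1(p),\dots,\lambda_m(p))}{\lambda_1(p)\cdots\lambda_m(p)},
\end{equation}
where the $\lambda_i(p)$ are the eigenvalues of the linearization of $X$ at $p$. In particular, all Chern numbers vanish if $X$ has no zeros. There is a parallel formula for Killing vector fields and Pontryagin numbers \cite{Bo67,BC69}, and \eqref{eq:bott} remains true for non-integrable $J$ when $X$ is Killing for some metric \cite{AS68}. In this form it is a special case of localization in equivariant cohomology \cite{BV82,AB84}, and a standard tool for the study of circle actions on almost complex and symplectic manifolds.

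The two cases of \eqref{eq:bott} hold for different reasons, namely $\bar\partial^2=0$ in the first and the compactness of the closure of the flow in the second. The formula itself, however, involves only $J$ and $X$. The general case was taken up by H.~Chen and X.~Nie \cite{CN26}, who expressed the difference between the two sides of \eqref{eq:bott} as an explicit curvature integral. They proved that this integral is zero if, near each point where $X\ne0$, either $J$ is integrable or $X$ preserves a given almost Hermitian metric. It is also zero if $X=Y+JZ$ for two generators $Y,Z$ of a torus action preserving $J$. They left open whether it vanishes for every infinitesimal automorphism with nondegenerate zeros \cite[Sections 1 and 4.4]{CN26}.
\medskip

Our purpose is to answer this question in the negative. We start from flows on torus bundles that translate each fibre by a vector depending on the base point. The differential of such a flow is $\Id+tS$ for an endomorphism $S$ with $S^2=0$, which we call the \emph{shear endomorphism}, and the equation $\Lie_XJ=0$ becomes the algebraic condition
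\[
SJ=JS.
\]
We may therefore choose the vector field first and the almost complex structure afterwards (Proposition \ref{prop:flex}). The freedom so gained allows us to lift a flow without fixed points on the torus $T^6$ to a principal bundle with nonzero characteristic numbers, in such a way that a connection is preserved (Proposition \ref{prop:twist}).

The associated projective bundles give, for every $m\ge5$, closed almost complex manifolds $M^{2m}$ with a nowhere vanishing infinitesimal automorphism for which the Chern number defined by $s_m=\sum x_i^m$ is
\[
s_m(M)=k\,(m+1)(m-2)(m-4),
\]
where $k$ is any prescribed integer (Theorem \ref{thm:nozeros}). The failure is not caused by the absence of zeros: the same values occur on connected manifolds where $X$ has $24(m-2)$ nondegenerate zeros, $J$ is integrable near them, and the residues add up to zero (Theorem \ref{thm:zeros}). Nor is it confined to $s_m$. A Chern number for which \eqref{eq:bott} always holds must be a linear combination of the coefficients of the Hirzebruch $\chi_y$-genus and of the two numbers $c_2c_{m-2}$ and $c_1^2c_{m-2}$ (Theorem \ref{thm:numbers}).

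Some of our ingredients have precedents in other settings. The flows we use admit no invariant $1$-form $\eta$ with $\eta(X)=1$, a feature they share with the flows with unbounded periods of D.~Sullivan and W.~Thurston \cite{Su76}. An example of T.~Januszkiewicz, described in \cite{CG86}, shows that locally defined torus actions without fixed points are compatible with nonzero characteristic numbers. Projective bundles were used by D.~Kotschick \cite{Kot12} to single out the $\chi_y$-genus among the Chern numbers, and our last section follows a similar pattern.

%------------------------------------
\section{Tools for the construction of infinitesimal automorphisms}
%------------------------------------
\subsection{Review of Chern numbers and localization}

All manifolds and tensors are smooth, and almost complex manifolds carry their natural orientation. Let $(M^{2m},J)$ be closed, and let $x_1,\dots,x_m$ be the Chern roots of $TM$. A homogeneous symmetric polynomial $P$ of degree $m$ defines the \emph{Chern number}
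\[
P(M):=\int_MP(x_1,\dots,x_m).
\]
If $\Lie_XJ=0$ and $X(p)=0$, the linearization of $X$ at $p$ is a complex linear endomorphism of $(T_pM,J)$. The zero is \emph{nondegenerate} if this endomorphism is invertible, and its eigenvalues are the numbers $\lambda_i(p)$ in \eqref{eq:bott}.

We shall compute Chern numbers by means of the classical localization theorem. Let a torus $T$ act on a closed almost complex manifold $F^{2n}$ by automorphisms, and let $P$ be a homogeneous symmetric polynomial of degree $d$ in $n$ variables. We denote by $P_F$ the integral over $F$ of the corresponding equivariant characteristic class of $TF$. It is a homogeneous polynomial of degree $d-n$ on the Lie algebra of $T$, with the following two properties \cite{AB84,BV82}.
\begin{itemize}
\item[(L1)] Let $M\to N$ be the bundle with fibre $F$ associated with a principal $T$-bundle, and let $T^vM$ be its vertical tangent bundle. The integral of $P(T^vM)$ along the fibres is obtained by evaluating $P_F$ on the Chern classes of the principal bundle.
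\item[(L2)] One has $P_F=\sum_Z\int_ZP(TF|_Z)/e(\nu_Z)$, where $Z$ runs over the components of the fixed point set, $\nu_Z$ is the normal bundle, and all classes are equivariant. In particular, an isolated fixed point with weights $w_1,\dots,w_n$ contributes $P(w_1,\dots,w_n)/(w_1\cdots w_n)$.
\end{itemize}

%------------------------------------
\subsection{The shear endomorphism}\label{sec:shear}

Let $(\Sigma,j)$ be a Riemann surface, not necessarily compact, and let $\Lambda\to\Sigma$ be a local system of oriented lattices of rank $4$. The vector bundle $E:=\Lambda\otimes\R$ has a flat connection $\nabla$, and $N:=E/\Lambda$ is a bundle of $4$-tori over $\Sigma$. Omitting pull-backs from the notation, the connection gives a splitting
\[
TN=T\Sigma\oplus E.
\]
A section $\omega$ of $E$ defines a vertical vector field $X_\omega$ on $N$. A complex structure $I$ on the vector bundle $E$ defines an almost complex structure $J_I:=j\oplus I$ on $N$. We always assume that $I$ induces the given orientation of $E$.

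\begin{definition}
The \emph{shear endomorphism} of $X_\omega$ is the endomorphism $S$ of $TN$ which vanishes on $E$ and equals $\nabla\omega:T\Sigma\to E$ on $T\Sigma$. The section $\omega$ is called \emph{regular} if it has no zeros and $\nabla\omega$ is injective at every point.
\end{definition}

\begin{lemma}\label{lem:shear}
The vector field $X_\omega$ preserves $J_I$ if and only if $SJ_I=J_IS$, that is,
\begin{equation}\label{eq:CR}
I\circ\nabla\omega=\nabla\omega\circ j.
\end{equation}
\end{lemma}
\begin{proof}
In a flat local trivialization, the flow of $X_\omega$ is $\phi_t(b,\theta)=(b,\theta+t\omega(b))$, where $b\in\Sigma$ and $\theta\in\R^4/\Z^4$. Its differential is $\Id+tS$, and $J_I$ does not depend on $\theta$.
\end{proof}

For a given $I$, \eqref{eq:CR} is an elliptic equation for $\omega$. We read it instead as an algebraic equation for $I$.

\begin{proposition}\label{prop:flex}
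Let $C\subset\Sigma$ be a closed subset, possibly empty.
\begin{enumerate}
\item Every regular section of $E$ defined near $C$ agrees near $C$ with a regular section defined on $\Sigma$.
\item Let $\omega$ be a regular section on $\Sigma$, and let $I_0$ be a complex structure on $E$, defined near $C$ and satisfying \eqref{eq:CR}. Then there is a complex structure $I$ on $E$ over $\Sigma$ which satisfies \eqref{eq:CR} and agrees with $I_0$ near $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the bundle of $1$-jets of sections of $E$, the conditions $\omega=0$, $\operatorname{rank}\nabla\omega=1$ and $\nabla\omega=0$ define submanifolds of codimension $4$, $3$ and $8$, respectively. Extend the given section smoothly to $\Sigma$. Since $\dim\Sigma=2$, Thom's jet transversality theorem \cite[Chapter II]{GG73} provides a perturbation, supported away from $C$, whose $1$-jet misses all three submanifolds. This proves the first statement.

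For the second one, $E':=\nabla\omega(T\Sigma)$ is a subbundle of $E$ of rank $2$, and $\nabla\omega$ carries $j$ to a complex structure $j'$ on $E'$. Choose a complement $E''$, oriented so that $E=E'\oplus E''$ as oriented bundles. At each point, the solutions of \eqref{eq:CR} are the matrices
\[
I=\begin{pmatrix}j'&B\\0&j''\end{pmatrix},\qquad j'B+Bj''=0,
\]
where $j''$ is a positively oriented complex structure on $E''$. The possible $j''$ form a hyperbolic plane, and for each of them the possible $B$ form a real vector space of dimension $2$. The solutions are thus the sections of a fibre bundle with contractible fibres, and a section given near a closed set extends.
\end{proof}

The following holomorphic example will provide the zeros in Section \ref{sec:zeros}.

\begin{example}[Nodal fibres]\label{ex:tate}
Consider an elliptic surface with a section, in a neighbourhood of an irreducible fibre with one node. By Kodaira's normal form (\cite{Ko63}, see also \cite[Chapter V]{BHPV}), there is a coordinate $\sigma$ on a disc $D$ in the base such that the fibre over $\sigma\ne0$ is
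\[
\C^*/\sigma^{\Z}=\C/(\Z+\tau\Z),\qquad \sigma=e^{2\pi i\tau}.
\]
The action of $\C^*$ on these fibres extends holomorphically over $\sigma=0$. Its only fixed point is the node, near which there are coordinates $(x,y)$ such that $\sigma=xy$ and $\lambda\cdot(x,y)=(\lambda x,\lambda^{-1}y)$.

Let $\psi_t$ be the action of $\lambda=e^{-2\pi t}$. On a smooth fibre it is the translation by $it$. The coordinates of $i$ in the basis $(1,\tau)$ of the lattice are
\begin{equation}\label{eq:betti}
\Big(-\frac{\operatorname{Re}\tau}{\operatorname{Im}\tau},\ \frac1{\operatorname{Im}\tau}\Big).
\end{equation}
As a function of $\tau$, this is a local diffeomorphism into $\R^2\setminus\{0\}$.
\end{example}

%------------------------------------
\subsection{Invariant connections}

Let $K$ be a compact connected Lie group acting by automorphisms on a closed almost complex manifold $(F,J_F)$. Let $\calP$ be a principal $K$-bundle with connection $\calA$ over a closed almost complex manifold $(N,J_N)$. The connection splits the tangent bundle of $M:=\calP\times_KF$ as $TN\oplus T^vM$, and we give $M$ the almost complex structure $J:=J_N\oplus J_F$. By a \emph{lift} of a vector field on $N$ we mean a $K$-invariant vector field on $\calP$ that projects to it.

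\begin{lemma}\label{lem:assoc}
Let $X_N$ be an infinitesimal automorphism of $(N,J_N)$. A lift of $X_N$ that preserves $\calA$ induces an infinitesimal automorphism $X$ of $(M,J)$, which projects to $X_N$.
\end{lemma}
\begin{proof}
The induced flow preserves the splitting of $TM$. It preserves $J$ on the horizontal summand because it covers the flow of $X_N$, and on the vertical summand because it maps fibres to fibres by elements of $K$.
\end{proof}

Our bundles will be nontrivial only over a region of the following kind. We write $\theta_1,\dots,\theta_4$ for the coordinates on $T^4=\R^4/\Z^4$, and $T^4=T'\times T''$, where $T'$ has coordinates $\theta_1,\theta_2$ and $T''$ has coordinates $\theta_3,\theta_4$.

\begin{definition}
Let $\Sigma_1\subset T^2$ be the complement of an open disc. A \emph{planar handle} is the manifold $\Sigma_1\times T^4$ together with a vector field
\[
X_\omega=\omega_1\,\partial_{\theta_1}+\omega_2\,\partial_{\theta_2},
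\]
where $(\omega_1,\omega_2):\Sigma_1\to\R^2\setminus\{0\}$ is an immersion.
\end{definition}

Such immersions exist: $\Sigma_1$ is a disc with two untwisted bands attached, and it can be laid in the plane with one band passing over the other. Notice that $\omega=(\omega_1,\omega_2,0,0)$ is a regular section of the trivial bundle.

Fix $k\in\Z$. Write $\Sigma_1=\Sigma_0\cup([0,1]\times S^1)$, where the second piece is a collar of $\partial\Sigma_1=\{1\}\times S^1$. Choose a smooth map $f=(f_1,f_2):T^2\to\R^2/\Z^2$ of degree $k$ which vanishes outside a compact subset of the interior of $\Sigma_0$. On $T^6=T^2\times T^4$, with the product orientation, consider the integral classes
\begin{equation}\label{eq:classes}
a:=[df_1\wedge d\theta_1+df_2\wedge d\theta_2],\qquad \ell:=-[d\theta_3\wedge d\theta_4].
\end{equation}
They satisfy
\begin{equation}\label{eq:relations}
a^3=0,\qquad \ell^2=0,\qquad \int_{T^6}a^2\ell=2k.
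\end{equation}

\begin{proposition}\label{prop:twist}
Let $\alpha,\beta:S^1\to K$ be commuting homomorphisms, and assume that $\beta$ is null-homotopic as a loop. Then over a planar handle there are a principal $K$-bundle $\calP$, a connection $\calA$ and a lift of $X_\omega$ preserving $\calA$, with the following properties.
\begin{enumerate}
\item Near the boundary, $\calP$ has a trivialization in which the connection and the lift are the trivial ones.
\item The extension of $\calP$ to $T^6$ by the trivial bundle is induced, through $(\alpha,\beta):S^1\times S^1\to K$, by a principal bundle with Chern classes $(a,\ell)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first treat the class $a$. The quotient of $\R^2\times T'\times\R/\Z$ by the action
\[
n\cdot(f,\theta,z)=(f+n,\ \theta,\ z+n_1\theta_1+n_2\theta_2),\qquad n\in\Z^2,
\]
is a circle bundle over $(\R^2/\Z^2)\times T'$, with connection form $\gamma=dz-f_1d\theta_1-f_2d\theta_2$. Let $L'$ be its pull-back to $T^2\times T'$ by the map $f$. Its Chern class is $[-d\gamma]=a$. Over $\Sigma_1\times T'$, let $\tilde X$ be the $\gamma$-horizontal lift of $X_\omega$. By Cartan's formula,
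\[
\Lie_{\tilde X}\gamma=\omega_1\,df_1+\omega_2\,df_2,\qquad \Lie_{\tilde X}\,d\theta_i=d\omega_i\quad(i=1,2).
\]
Since $d\omega_1,d\omega_2$ is a coframe of $\Sigma_1$, there are unique functions $r_1,r_2$ on $\Sigma_1$ such that
\[
r_1\,d\omega_1+r_2\,d\omega_2=-\omega_1\,df_1-\omega_2\,df_2.
\]
The connection form $\gamma':=\gamma+r_1d\theta_1+r_2d\theta_2$ is then invariant under $\tilde X$. In a neighbourhood of the collar we have $f=0$ and $r_1=r_2=0$, so there $L'$ is trivial, $\gamma'=dz$, and $\tilde X$ is the trivial lift.

Next, let $L''\to T''$ be a circle bundle with Chern class $\ell$ and with any connection. As $X_\omega$ has no component along $T''$, the vector field $(\tilde X,0)$ on $L'\times L''$ is a lift of $X_\omega$, and it preserves the product connection. Extending the structure group by $(\alpha,\beta)$, we obtain a $K$-bundle $\calP$ over $T^6$. Over the handle it has a connection and a lift of $X_\omega$ that preserves it.

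It remains to modify the connection over the collar. Over the complement of the interior of $\Sigma_0$, the bundle $\calP$ is the pull-back of the $K$-bundle $\calP''\to T''$ induced from $L''$ by $\beta$. In particular, over the collar
\[
\calP=[0,1]\times S^1\times T'\times\calP'',
\]
the lifted flow moves only the factor $T'$, and the connection is pulled back from $\calP''$. The clutching function of $\calP''$ is $\beta^{\pm1}$, which is null-homotopic, so $\calP''$ is trivial. Fix a trivialization, and choose a path of connections on $\calP''$, parametrized by $[0,1]$ and constant near its ends, from the given connection to the trivial one. This path defines a connection on $[0,1]\times\calP''$, which we pull back to $\calP$ over the collar. The projection to $[0,1]\times\calP''$ is constant along the lifted flow, so the new connection is again invariant. Both properties now hold by construction.
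\end{proof}

\begin{remark}
Localization for a Killing vector field $X$ uses an invariant $1$-form $\eta$ with $\eta(X)=1$. A planar handle has no such form. Indeed, $X_\omega=Sv$ for a vector field $v$ on $\Sigma_1$, so the flow carries $v$ to $v+tX_\omega$. The function $\eta(v)$ would then be unbounded on a fibre, which is compact.
\end{remark}

%------------------------------------
\section{Almost complex manifolds violating the residue formula}
%------------------------------------
\subsection{Vector fields without zeros}

We can now state our first main result.

\begin{theorem}\label{thm:nozeros}
For every $m\ge5$ and every $k\in\Z$ there is a closed connected almost complex manifold $(M^{2m},J)$ with a nowhere vanishing vector field $X$ such that $\Lie_XJ=0$ and
\[
s_m(M)=k\,(m+1)(m-2)(m-4).
\]
The manifold $M$ is a $\CP^{m-3}$-bundle over $T^6$.
\end{theorem}

The proof combines a construction that works for any fibre (Proposition \ref{prop:general}) with a computation on projective space (Lemma \ref{lem:proj}). We write $(u,v)$ for the standard coordinates on the Lie algebra of $S^1\times S^1$, and $[u^2v]$ for the coefficient of $u^2v$.

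\begin{proposition}\label{prop:general}
Let $K$, $\alpha$, $\beta$ be as in Proposition \ref{prop:twist}, and let $K$ act by automorphisms on a closed almost complex manifold $F^{2n}$. For every $k\in\Z$ there is an almost complex manifold $M^{2n+6}$, fibred over $T^6$ with fibre $F$, which has a nowhere vanishing infinitesimal automorphism and whose Chern numbers are
\begin{equation}\label{eq:numbers}
P(M)=2k\,[u^2v]\,P_F(u,v).
\end{equation}
Here $P_F$ is the equivariant integral of $P(x_1,\dots,x_n,0,0,0)$ for the action of $S^1\times S^1$ through $(\alpha,\beta)$.
\end{proposition}
\begin{proof}
Take $\Sigma=T^2$ and the trivial local system, so that $N=T^6$. By Proposition \ref{prop:flex}, the section of a planar handle extends to a regular section $\omega$ on $T^2$, and there is a solution $I$ of \eqref{eq:CR}. By Lemma \ref{lem:shear}, $X_\omega$ is a nowhere vanishing infinitesimal automorphism of $(N,J_I)$. Extend the bundle, the connection and the lift of Proposition \ref{prop:twist} trivially over the complement of the handle. Lemma \ref{lem:assoc} gives an infinitesimal automorphism of $M=\calP\times_KF$, which has no zeros because it projects to $X_\omega$.

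The complex vector bundle $TN$ is pulled back from $\Sigma$, so its total Chern class is $1+e$ with $e\in H^2(\Sigma)$. Hence
\[
P(TM)=P(x_1,\dots,x_n,0,0,0)+e\,P'(x_1,\dots,x_n),
\]
where the $x_i$ are the Chern roots of $T^vM$ and $P'$ is symmetric of degree $n+2$. By (L1),
\[
P(M)=\int_N\big(P_F(a,\ell)+e\,P'_F(a,\ell)\big),
\]
with $P_F$ cubic and $P'_F$ quadratic. We have $ea=0$ by \eqref{eq:classes}, and $\ell^2=0$, so the second term vanishes. By \eqref{eq:relations}, the first one gives \eqref{eq:numbers}.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $r\ge3$ and $m=r+2$. For the action of the diagonal torus of $U(r)$ on $\CP^{r-1}$, the equivariant integral of $s_m$ is
\[
H(w_1,\dots,w_r)=\frac{r^2(r+3)}6\sum_{i=1}^r(w_i-\bar w)^3,\qquad \bar w:=\frac1r\sum_{i=1}^rw_i.
\]
\end{lemma}
\begin{proof}
The weights at the $j$-th fixed point are $w_i-w_j$, $i\ne j$. By (L2), $H$ is a symmetric homogeneous cubic which is unchanged when the same constant is added to all the $w_i$. It is therefore a multiple of $\sum(w_i-\bar w)^3$.

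To find the factor, we evaluate at $(1,0,\dots,0)$. The corresponding circle fixes a point, with all weights equal to $-1$, and a hyperplane, with normal bundle $\mathcal O(1)$ of weight $1$. If $x$ denotes the hyperplane class, (L2) gives
\[
H(1,0,\dots,0)=-(r-1)+\int_{\CP^{r-2}}(1+x)^{r+1}=\binom{r+1}3-(r-1)=\frac{(r-1)(r-2)(r+3)}6 .
\]
At the same point, $\sum(w_i-\bar w)^3=(r-1)(r-2)/r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nozeros}]
We apply Proposition \ref{prop:general} with $r=m-2$, $F=\CP^{r-1}$, $K=U(r)$ and
\begin{equation}\label{eq:alphabeta}
\alpha(z)=\diag(z,1,1,\dots,1),\qquad \beta(z)=\diag(z,z^{-1},1,\dots,1).
\end{equation}
The loop $\beta$ lies in $SU(2)$, so it is null-homotopic. We have $w=(u+v,-v,0,\dots,0)$, whence
\[
\sum_i(w_i-\bar w)^3=(u+v)^3-v^3-\frac{3u}r\big((u+v)^2+v^2\big)+\frac{2u^3}{r^2}.
\]
The coefficient of $u^2v$ is $3(r-2)/r$. By \eqref{eq:numbers} and Lemma \ref{lem:proj}, $s_m(M)=k\,r(r-2)(r+3)$.
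\end{proof}

\begin{remark}
For even $m$, $s_m$ is a Pontryagin number. If moreover $k\ne0$, Bott's theorems \cite{Bo67} show that the underlying smooth manifold has no nowhere vanishing Killing vector field for any Riemannian metric, and no nowhere vanishing holomorphic vector field for any complex structure.
\end{remark}

%------------------------------------
\subsection{Vector fields with nondegenerate zeros}\label{sec:zeros}

A planar handle can also be inserted into a manifold on which the vector field has zeros. Twisting over the handle then changes the left-hand side of \eqref{eq:bott} and leaves the right-hand side untouched.

\begin{theorem}\label{thm:zeros}
For every $m\ge5$ and every $k\in\Z$ there is a closed connected almost complex manifold $(M^{2m},J)$ with an infinitesimal automorphism $X$ such that:
\begin{enumerate}
\item $X$ has exactly $24(m-2)$ zeros, they are nondegenerate, and $J$ is integrable near them;
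\item for $P=s_m$, the right-hand side of \eqref{eq:bott} is zero;
\item $s_m(M)=k\,(m+1)(m-2)(m-4)$.
\end{enumerate}
\end{theorem}

The base will be a modification of one of the fibre products studied by C.~Schoen \cite{Sc88}.

\begin{proposition}\label{prop:base}
There is a closed connected almost complex $6$-manifold $N$ with an infinitesimal automorphism $X_N$ and a map to a closed surface $\Sigma$, with the following properties.
\begin{enumerate}
\item Over the complement of twelve points $b_1,\dots,b_{12}\in\Sigma$, the manifold $N$ is a torus bundle as in Section \ref{sec:shear}, and $X_N=X_\omega$ for a regular section $\omega$. This part of $N$ contains a planar handle, with the product orientation.
\item The almost complex structure is integrable near the fibres over the $b_i$. Each of these fibres contains exactly two zeros of $X_N$, with eigenvalues $\pm2\pi\,(2,-1,-1)$.
\end{enumerate}
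\end{proposition}
\begin{proof}
Blowing up the base points of a generic pencil of plane cubics gives an elliptic surface $R\to\CP^1$ with a section and with twelve singular fibres, each irreducible with one node. Let $D_1,\dots,D_{12}$ be disjoint closed discs around the critical values $b_i$, as in Example \ref{ex:tate}. The fibre product $R\times_{\CP^1}R$ is smooth except at twelve points, where it is given by $xy=x'y'$. We replace each of them by a projective line, using the small resolution with the two charts
\[
(x',y,\zeta):\quad x=\zeta x',\ \ y'=\zeta y,\qquad\qquad (x,y',\zeta'):\quad x'=\zeta'x,\ \ y=\zeta'y'.
\]
The result is a compact complex threefold $N_0$. Away from the $b_i$ it is a torus bundle $E/\Lambda$. The flat local sections are holomorphic, so its complex structure is of the form $J_{I_0}$.

Over each $D_i$, consider the holomorphic flow $(\psi_t,\psi_{2t})$. It is linear in the two charts, with eigenvalues $-2\pi(2,-1,-1)$ in the first and $-2\pi(1,-2,1)$ in the second, and its only zeros are their origins. Over $D_i\setminus\{b_i\}$ it is generated by a section of $E$ whose first two components are \eqref{eq:betti}. This section is therefore regular, and by Lemma \ref{lem:shear} it satisfies \eqref{eq:CR} together with $I_0$.

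Now remove from $\CP^1$ a further disc, away from the $D_i$, and glue $\Sigma_1$ in its place. Give the resulting surface $\Sigma$ a complex structure that is unchanged near the $D_i$. The local system $\Lambda$ is trivial near the removed disc, and we extend it trivially over $\Sigma_1$, using a positively oriented basis. This replaces $N_0$ by a closed manifold $N$ containing $\Sigma_1\times T^4$. On $\Sigma\setminus\{b_1,\dots,b_{12}\}$, Proposition \ref{prop:flex} gives a regular section $\omega$ which agrees with the sections above near the punctured discs, and with that of a planar handle on $\Sigma_1$. It also gives a solution $I$ of \eqref{eq:CR} which agrees with $I_0$ near the punctured discs. Thus $J_I$ and $X_\omega$ extend smoothly over the singular fibres, and they have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Let $N$ be as in Proposition \ref{prop:base}, let $r=m-2$, and take $K=U(r)$ with $\alpha,\beta$ as in \eqref{eq:alphabeta}. Extend the data of Proposition \ref{prop:twist} trivially over the complement of the handle, and set $M:=\calP\times_K\CP^{r-1}$.

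In order to obtain isolated zeros, we change the connection and the lift over each disc $D_i$, where $\calP$ is trivial. Let $\Theta:=\sqrt{-1}\,\diag(1,2,\dots,r)$, and let $\chi$ be a function with compact support in the interior of $D_i$ and equal to $1$ near $b_i$. Since $\nabla\omega$ is injective, there is a section $A$ of $E^*$, vanishing wherever $d\chi$ does, such that
\[
A\circ\nabla\omega=-d\chi .
\]
We regard $A$ as a $1$-form on $N$ vanishing on $T\Sigma$. If $\phi_t$ is the flow of $X_N$, then $\phi_t^*A=A-t\,d\chi$. It follows that the connection form
\[
\calA=g^{-1}dg+(g^{-1}\Theta g)\,A
\]
is invariant under the lifted flow $(p,g)\mapsto\big(\phi_t(p),\exp(t\chi\Theta)\,g\big)$, where $p\in N$ and $g\in U(r)$. Both are trivial near $\partial D_i$. Lemma \ref{lem:assoc} now provides $J$ and $X$ on $M$.

The zeros of $X$ lie over the $24$ zeros of $X_N$. Near these we have $A=0$ and $\chi=1$, so that $M$ is the product of a complex manifold with $\CP^{r-1}$, and $X$ is the sum of $X_N$ and the vector field generated by $\Theta$. The latter has $r$ nondegenerate zeros, and the first statement follows.

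Let $\lambda(p)$ be the triple of eigenvalues at a zero $p$ of $X_N$, let $\mu(j)$ be the tuple of eigenvalues at the $j$-th zero in $\CP^{r-1}$, and write $\det$ for the product of the entries of a tuple. For $P=s_m$, the right-hand side of \eqref{eq:bott} is
\[
\Big(\sum_p\frac{s_m(\lambda(p))}{\det\lambda(p)}\Big)\Big(\sum_j\frac1{\det\mu(j)}\Big)
+\Big(\sum_p\frac1{\det\lambda(p)}\Big)\Big(\sum_j\frac{s_m(\mu(j))}{\det\mu(j)}\Big).
\]
Here $\sum_j1/\det\mu(j)=0$ by (L2), and $\sum_p1/\det\lambda(p)=0$ because the two zeros in each singular fibre have opposite determinants. This proves the second statement.

Finally, $s_m(TN)=0$ since $m>3$, so $s_m(M)=\int_Ms_m(T^vM)$. By (L1) and the splitting principle, this is the integral over $N$ of the characteristic class of $\calP$ defined by the polynomial $H$ of Lemma \ref{lem:proj}. We may compute it with the connection we had before the change over the discs. Its Chern--Weil form is supported in the handle, where it coincides with the one for the bundle over $T^6$. Hence $s_m(M)$ has the same value as in Theorem \ref{thm:nozeros}.
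\end{proof}

%------------------------------------
\section{The Chern numbers for which the formula fails}

Recall that the Hirzebruch $\chi_y$-genus of $(M^{2m},J)$ is a polynomial $\sum_{p=0}^m\chi^p(M)\,y^p$ whose coefficients are Chern numbers. For even $m$, its value at $y=1$ is the signature \cite{Hi66}. By varying the fibre in Proposition \ref{prop:general}, we shall prove the following.

\begin{theorem}\label{thm:numbers}
Let $m\ge5$. Suppose that a Chern number $P$ vanishes on every closed almost complex $2m$-manifold with a nowhere vanishing infinitesimal automorphism, as it must if \eqref{eq:bott} always holds for $P$. Then $P$ is a linear combination of
\[
\chi^0,\ \dots,\ \chi^m,\qquad c_2c_{m-2},\qquad c_1^2c_{m-2}.
\]
In particular, such Chern numbers form a space of dimension at most $\lfloor m/2\rfloor+3$.
\end{theorem}

It is convenient to treat all Chern numbers at once. Let $\calR:=\Q[q_1,q_2,\dots]$, where $q_j$ has weight $j$, and put
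\[
Q(x):=1+q_1x+q_2x^2+\cdots,\qquad \cl M:=\int_M\prod_iQ(x_i)\in\calR .
\]
The coefficients of $\cl M$ are the Chern numbers given by the monomial symmetric polynomials. Chern numbers in complex dimension $m$ are therefore the same as linear functionals on the part $\calR_m$ of weight $m$, and $s_m$ is the coefficient of $q_m$. We have $\cl{M\times W}=\cl M\cl W$, and the classes $\cl{\CP^j}$ generate $\calR$ because $s_j(\CP^j)=j+1$.

Let $\calI\subset\calR$ be the linear span of the classes of closed almost complex manifolds with a nowhere vanishing infinitesimal automorphism. If $M$ has such a vector field, then so does $M\times W$; hence $\calI$ is an ideal. We set
\[
h_3:=q_3,\qquad h_4:=5q_4+q_2^2,\qquad h_j:=\cl{M^{2j}}\quad(j\ge5),
\]
where $M^{2j}$ is the manifold of Theorem \ref{thm:nozeros} with $k=1$. The coefficient of $q_j$ in $h_j$ is nonzero, so that
\begin{equation}\label{eq:generators}
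\calR=\Q[q_1,q_2,h_3,h_4,h_5,\dots].
\end{equation}

\begin{proposition}\label{prop:ideal}
The ideal $\calI$ contains
\[
\calI_0:=\big(q_2h_3,\ q_2h_4,\ h_3^2,\ h_3h_4,\ h_4^2,\ h_5,\ h_6,\ \dots\big).
\]
\end{proposition}
\begin{proof}
By definition $h_j\in\calI$ for $j\ge5$. Let $G$ be a closed almost complex manifold on which the circle acts by automorphisms with isolated fixed points, and let $g(u)=\sum_jg_ju^j$ be the equivariant integral of $\prod Q(x_i)$ over $G$. For $n\in\Z$, let $F_n\to\CP^1$ be the bundle with fibre $G$ associated with the circle bundle of $\mathcal O(n)$. The $SU(2)$-invariant connection defines an almost complex structure on $F_n$ which is invariant under $K=SU(2)\times S^1$. We take
\[
\alpha(z)=(\diag(z,z^{-1}),z),\qquad\beta(z)=(\diag(z,z^{-1}),1),
\]
and put $w=u+v$. At the two poles of $\CP^1$ the tangent line has weight $\pm2w$, and the torus acts on the fibre $G$ through the character $u\pm nw$. By (L2), the equivariant integral of $\prod Q(x_i)$ over $F_n$ is
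\[
\frac{Q(2w)\,g(u+nw)-Q(-2w)\,g(u-nw)}{2w}.
\]
This is even in $w$, so its cubic part involves only $u^3$ and $uw^2$. The coefficient of $u^2v$ is thus twice that of $uw^2$. Expanding and applying Proposition \ref{prop:general} with $k=1$, we obtain
\[
8\,\big(2n^3g_4+3n^2q_1g_3+4n\,q_2g_2+4q_3g_1\big)\in\calI .
\]
As $n$ is arbitrary, it follows that
\begin{equation}\label{eq:g}
g_4(G)\in\calI,\qquad q_2\,g_2(G)\in\calI .
\end{equation}

Let $G_1=\CP^1$ with the standard action, and let $G_2=\CP^2$ with the action of $\diag(1,z,z^2)$. Their series are, respectively,
\[
\frac{Q(u)-Q(-u)}u,\qquad\qquad\frac{Q(u)Q(2u)-2Q(u)Q(-u)+Q(-u)Q(-2u)}{2u^2}.
\]
Both are even in $u$, and
\[
g_2(G_1)=2h_3,\qquad g_2(G_2)=3h_4+12q_1h_3 .
\]
By \eqref{eq:g}, $q_2h_3$ and $q_2h_4$ belong to $\calI$. For the diagonal action on $G_i\times G_j$ the series multiply, so
\[
g_4(G_i\times G_j)=g_0(G_i)g_4(G_j)+g_2(G_i)g_2(G_j)+g_4(G_i)g_0(G_j).
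\]
Using \eqref{eq:g} again, we get $g_2(G_i)g_2(G_j)\in\calI$ for $i,j\in\{1,2\}$. Hence $h_3^2$, $h_3h_4$ and $h_4^2$ belong to $\calI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numbers}]
By Proposition \ref{prop:ideal}, it suffices to determine the functionals on $\calR_m$ that vanish on $\calI_0$. By \eqref{eq:generators}, the part of weight $m$ of $\calR/\calI_0$ has the basis
\begin{equation}\label{eq:basis}
q_1^{m-2j}q_2^j\quad(0\le j\le\lfloor m/2\rfloor),\qquad q_1^{m-3}h_3,\qquad q_1^{m-4}h_4 .
\end{equation}
This already gives the bound on the dimension.

The $\chi_y$-genus is the specialization of $\cl M$ defined by
\[
\frac{Q(x)}x=\frac{1-y}2+\kappa\coth(\kappa x),\qquad \kappa=\frac{1+y}2,
\]
for which $q_1=(1-y)/2$, $q_2=\kappa^2/3$, $q_3=0$ and $q_4=-\kappa^4/45$. It therefore vanishes on $h_3$ and $h_4$. For this $Q$, the equivariant integral over $\CP^{r-1}$ is
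\[
\sum_j\prod_{i\ne j}\Big(\frac{1-y}2+\kappa\coth\kappa(w_i-w_j)\Big).
\]
This is a symmetric rational function of the $e^{2\kappa w_i}$, homogeneous of degree zero, whose denominator divides their Vandermonde determinant. By symmetry it has no poles, so it is constant. By \eqref{eq:numbers}, $\chi_y$ vanishes on $h_j$ for $j\ge5$ as well. Thus the $\chi^p$ vanish on $\calI_0$ and on the last two elements of \eqref{eq:basis}. Since the polynomials $(1-y)^{m-2j}(1+y)^{2j}$ are linearly independent, the $\chi^p$ span the space of all functionals with this property.

Call \emph{excess} of a monomial in the $q_j$ its weight minus the number of its factors. By \eqref{eq:numbers}, the monomials of $h_j$, $j\ge5$, have at most $j-3$ factors. Moreover $q_2$ has excess $1$, and the monomials of $h_3$ and $h_4$ have excess at least $2$. Consequently, all monomials occurring in $\calI_0$ have excess at least $3$. The coefficients of $q_1^{m-3}q_3$ and of $q_1^{m-4}q_2^2$ therefore vanish on $\calI_0$, and they are linearly independent on the last two elements of \eqref{eq:basis}. Together with the $\chi^p$, they span the annihilator of $\calI_0$.

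These two coefficients are the Chern numbers of monomial symmetric polynomials with $m-2$ parts. Such polynomials vanish when three of the variables are zero, so they are linear combinations of $c_2c_{m-2}$, $c_1^2c_{m-2}$, $c_1c_{m-1}$ and $c_m$. Finally, $c_1c_{m-1}$ and $c_m$ involve only coefficients of monomials of excess at most $1$. They vanish on $\calI_0$ and on the last two elements of \eqref{eq:basis}, so they are linear combinations of the $\chi^p$, as is known from \cite{LW90}.
\end{proof}

\begin{corollary}
Let $m\ge6$ be even. A linear combination of Pontryagin numbers which vanishes on every closed almost complex $2m$-manifold with a nowhere vanishing infinitesimal automorphism is a multiple of the signature.
\end{corollary}
\begin{proof}
Pontryagin numbers involve only coefficients of monomials in $q_2,q_4,\dots$, so they vanish on all elements of \eqref{eq:basis} except $q_2^{m/2}$. Those which vanish on $\calI_0$ therefore form a space of dimension at most one, and this space contains the signature.
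\end{proof}

\begin{remark}
We do not claim that \eqref{eq:bott} holds for the numbers listed in Theorem \ref{thm:numbers}. In particular, we do not know whether Kosniowski's formula for the $\chi_y$-genus \cite{Kos70} extends to all infinitesimal automorphisms. Our examples also leave undecided the complex dimensions $2$, $3$ and $4$, and the vanishing of the right-hand side of \eqref{eq:bott} for polynomials of degree less than $m$.
\end{remark}

%------------------------------------
\end{document}
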